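\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{MainCorollary}[MainTheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\case}[2]{\medskip\noindent\emph{Case #1. #2}\par\smallskip}
\renewcommand{\theenumi}{\alph{enumi}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\SOut}{SOut}
\DeclareMathOperator{\IA}{IA}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{Small stretch factors and normal generation in $\Out(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

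\begin{abstract}
Let $\SOut(F_n)$ be the group of outer automorphisms of the free group $F_n$ with determinant one. We prove that, for $n\ge4$, the normal closure in $\Out(F_n)$ of any irreducible element with stretch factor less than $2$ contains $\SOut(F_n)$. This is the free group counterpart of a theorem of Lanier and Margalit on pseudo-Anosov maps. For orientable fully irreducible elements we find the best constant valid in all ranks $n\ge4$, which is $3$. We also prove that the least stretch factor of a fully irreducible element of the Torelli subgroup $\IA_n$, or of a congruence subgroup of level at least $3$, lies between $3$ and $5+o(1)$ as $n\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}
The dynamical study of free group automorphisms is modeled on Thurston's classification of surface homeomorphisms \cite{Thu}. Since the work of Bestvina and Handel \cite{BH}, graphs have played the role of surfaces and train track maps that of pseudo-Anosov homeomorphisms. In both theories the basic numerical invariant is the \emph{stretch factor}.

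Let $F_n$ be the free group of rank $n$ and let $\varphi\in\Out(F_n)$. The stretch factor of $\varphi$ is
\[
\lambda(\varphi):=\sup_{g\in F_n}\ \limsup_{k\to\infty}\|\varphi^k(g)\|^{1/k},
\]
where $\|\cdot\|$ is the cyclically reduced length in a fixed basis. One says that $\varphi$ is \emph{reducible} if it permutes the conjugacy classes of some nontrivial proper free factors $A_1,\dots,A_k$ such that $A_1*\dots*A_k$ is a free factor of $F_n$, possibly the whole group. Otherwise $\varphi$ is \emph{irreducible}. It is \emph{fully irreducible} if all its positive powers are irreducible. The fully irreducible elements are the analogues of the pseudo-Anosov mapping classes.

The least value of $\log\lambda$ over the pseudo-Anosov maps of a closed surface of genus $g$ has order $1/g$ \cite{Pen}. Likewise, the least value over the expanding irreducible train track maps of rank $n$ has order $1/n$ \cite{AKR}. For surfaces, such small values disappear in normal subgroups. Farb, Leininger and Margalit \cite{FLM} proved that the least stretch factor in the Torelli group lies between $1.2$ and $62$ in every genus, and they extended the lower bound to congruence subgroups of level at least $3$. Lanier and Margalit \cite{LM} then proved that a pseudo-Anosov map with stretch factor less than $\sqrt2$ normally generates the whole mapping class group. They also asked for the best constant in that statement, which they placed between $\sqrt2$ and $62$.

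Here we address the same problems for $\Out(F_n)$. Normal closures of torsion elements in this group have been studied by Bridson and Vogtmann \cite{BV} and, following the part of \cite{LM} that deals with periodic maps, by Shen \cite{Shen}; see also \cite{hand}. At the other extreme, Dahmani, Guirardel and Osin \cite{DGO} proved that a suitable high power of a fully irreducible element has free normal closure. For elements of small stretch factor we know of no earlier normal generation theorem, nor of a bound independent of the rank for the Torelli subgroup.

Let $\varphi_*\in\GL_n(\Z)$ denote the action of $\varphi$ on $H_1(F_n;\Z)$. The elements with $\det\varphi_*=1$ form a subgroup $\SOut(F_n)$ of index two. We will call $\varphi$ a \emph{normal generator} if its normal closure in $\Out(F_n)$ contains $\SOut(F_n)$. The normal closure is then $\SOut(F_n)$ or $\Out(F_n)$, according to the sign of $\det\varphi_*$. In our first result, a \emph{splitting} is a free splitting of $F_n$ with one edge (see Section~\ref{S2}).

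\begin{MainTheorem}\label{ThA}
Let $n\ge4$ and let $\varphi\in\Out(F_n)$ satisfy $\lambda(\varphi)<2$. If $\varphi$ preserves neither a splitting nor the conjugacy class of a free factor of rank one, then $\varphi$ is a normal generator. In particular, every irreducible element with stretch factor less than $2$ is a normal generator.
\end{MainTheorem}

The spectral radius of $\varphi_*$ never exceeds $\lambda(\varphi)$. A fully irreducible element for which the two numbers agree will be called \emph{orientable}. Dowdall, Gupta and Taylor \cite{DGT} introduced this class as the counterpart of the pseudo-Anosov maps with orientable foliations, and proved that it is characterized by this equality. It contains every fully irreducible element that sends the letters of a basis to positive words. For this class we determine the best constant.

\begin{MainTheorem}\label{ThB}
Let $n\ge4$. The following statements hold.
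\begin{enumerate}
\item Every orientable fully irreducible $\varphi\in\Out(F_n)$ with $\lambda(\varphi)\le3$ is a normal generator.
\item Let $\theta_n$ be the positive root of $x^n-4x-2$. Some orientable fully irreducible element of $\Out(F_n)$ with stretch factor $1+2\theta_n$ is not a normal generator.
\end{enumerate}
\end{MainTheorem}

Let $\nu_n$ be the infimum of the stretch factors of the fully irreducible elements that lie in some normal subgroup of $\Out(F_n)$ of index greater than two, finite or infinite. Let $\nu_n^+$ be the same infimum taken over orientable elements.

\begin{MainCorollary}\label{CorC}
We have $2\le\nu_n\le\nu_n^+$ for all $n\ge4$, and
\[
\inf_{n\ge4}\nu_n^+=\lim_{n\to\infty}\nu_n^+=3.
\]
\end{MainCorollary}

The \emph{Torelli subgroup} $\IA_n$ is the kernel of the map $\Out(F_n)\to\GL_n(\Z)$. It contains no orientable element, so Theorem~\ref{ThB} says nothing about it. Our last result covers this group and the congruence subgroups, and is the counterpart of the theorem of Farb, Leininger and Margalit.

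\begin{MainTheorem}\label{ThD}
The following statements hold.
\begin{enumerate}
\item Let $n\ge2$ and $m\ge3$. If $\varphi\in\Out(F_n)$ acts trivially on $H_1(F_n;\Z/m)$ and fixes no primitive conjugacy class, then $\lambda(\varphi)\ge3$. The second hypothesis holds whenever $\varphi$ is irreducible.
\item There are fully irreducible elements $\psi_n\in\IA_n$, $n\ge6$, such that $\limsup_{n\to\infty}\lambda(\psi_n)\le5$.
\end{enumerate}
\end{MainTheorem}

We do not determine the optimal constants in Theorems~\ref{ThA} and~\ref{ThD}, and our proofs of normal generation do not cover rank $3$.

The plan of the paper is the following. Section~\ref{S2} collects what we need about graph maps and splittings. Section~\ref{S3} gives an algebraic test for normal generation. In Section~\ref{S4} we explain how a small stretch factor allows us to apply the test, and we state a combinatorial criterion, Theorem~\ref{ThE}. Section~\ref{S5} deals with points having a single preimage, and Theorem~\ref{ThE} is proved in Section~\ref{S6}. In Section~\ref{S7} we study the image of a shortest circle. The results stated above are proved in Sections~\ref{S8} and~\ref{S9}.

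\section{Topological representatives and splittings}\label{S2}
This section fixes the notation and recalls how stretch factors are computed from graph maps.

\begin{remark}[{\bf Standing convention}]
We write $F=F_n$ and $[a,b]=aba^{-1}b^{-1}$. Automorphisms are composed from right to left. When an automorphism is described in a basis, the letters that are not mentioned are fixed. We often use the same symbol for an automorphism and its outer class. An element of a free group is \emph{primitive} if it belongs to some basis.
\end{remark}

A \emph{marked graph} is a finite connected graph $G$ without vertices of valence one, together with an identification of $\pi_1(G)$ with $F$ up to conjugation. A \emph{circle} of $G$ is a subgraph homeomorphic to $S^1$. An oriented circle represents a primitive conjugacy class, and the first homology of any subgraph is spanned by its circles.

A point of $G$ which is not a vertex will be called \emph{regular}. Fix an orientation of each edge. A regular point $p$ defines a class $[p]\in H^1(G;\Z)$, whose value on a cycle is the coefficient of the edge containing $p$. The kernel of $[p]$ is $H_1(G\setminus\{p\})$. On circles $[p]$ takes only the values $0$ and $\pm1$, and $[p]=0$ if and only if $p$ separates $G$.

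A \emph{topological representative} of $\varphi\in\Out(F)$ is a homotopy equivalence $f\colon G\to G$ of a marked graph that induces $\varphi$, sends vertices to vertices and is locally injective in the interior of each edge. Such a map is onto, because the fundamental group of a proper connected subgraph is a proper subgroup. The preimage of a regular point is a finite set of regular points. The \emph{transition matrix} $M$ of $f$ has as its $(e,e')$ entry the number of times that the path $f(e')$ crosses the edge $e$, in either direction. We write $\rho(M)$ for its spectral radius.

The next statement follows from the existence of train track and relative train track maps (Theorems~1.7 and~5.12 of \cite{BH}). See also \cite{Lev2} for the growth of conjugacy classes.

\begin{theorem}\label{tt}
Every $\varphi\in\Out(F)$ has a topological representative whose transition matrix $M$ satisfies $\rho(M)=\lambda(\varphi)$. If $\varphi$ is irreducible, the representative can be chosen so that $M$ is an irreducible matrix.
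\end{theorem}

If $w$ is a function on the edges of $G$ and $p$ is a regular point, $w(p)$ will stand for the value of $w$ on the edge containing $p$. Thus, for a regular point $q$,
\begin{equation}\label{count}
(Mw)(q)=\sum_{p\in f^{-1}(q)}w(p).
\end{equation}

\begin{lemma}\label{weights}
Let $f\colon G\to G$ be a topological representative with transition matrix $M$, and let $\mu>\rho(M)$. Then:
\begin{enumerate}
\item Some regular point has fewer than $\mu$ preimages.
\item The edges of $G$ can be given positive lengths so that $|f(e)|<\mu|e|$ for every edge $e$, where $|\cdot|$ denotes length.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathbf 1$ be the vector with all entries equal to $1$. The vector $w=\sum_{k\ge0}\mu^{-k}M^k\mathbf 1$ is positive, and $Mw=\mu(w-\mathbf 1)$ is smaller than $\mu w$ in every entry. Statement (a) follows from (\ref{count}) at a point $q$ where $w$ is least. The same construction applied to the transpose of $M$ gives the lengths in (b).
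\end{proof}

We will use two standard facts about free factors. The first is a consequence of the Kurosh subgroup theorem. For the second, see Section~3.2 of \cite{BFH}.
\begin{itemize}
\item[(F1)] A free factor of $F$ contained in a subgroup $A$ is a free factor of $A$. Hence two nested free factors of the same rank are equal.
\item[(F2)] If $F=A*\gen t=A*\gen{t'}$, then $t'\in At^{\pm1}A$.
\end{itemize}

A \emph{splitting} of $F$ is an object of one of the following two kinds. A \emph{separating} splitting is an unordered pair $\{A_1,A_2\}$ of nontrivial subgroups with $F=A_1*A_2$, up to simultaneous conjugation. A \emph{nonseparating} splitting is the conjugacy class of a free factor $A$ of rank $n-1$. We will describe it by a pair $(A,t)$ such that $F=A*\gen t$. The group $\Out(F)$ acts on the set of splittings.

A regular point $p$ of a marked graph $G$ defines a splitting $\sigma_p$. If $p$ separates $G$, it consists of the fundamental groups, based at $p$, of the closures of the two sides. Otherwise it is given by $\pi_1(G\setminus\{p\})$.

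Finally we recall a classical way to produce fully irreducible elements (compare \cite{GS}). A nonnegative square matrix is \emph{primitive} if one of its powers is positive.

\begin{lemma}\label{positive}
Let $\Phi$ be an automorphism that sends the letters of a basis to positive words. Assume that the matrix $\Phi_*$ is primitive and that its characteristic polynomial is irreducible over $\mathbb Q$. Then $\Phi$ is fully irreducible and orientable.
\end{lemma}
\begin{proof}
The eigenvalues of $\Phi_*^k$ are algebraic conjugates of $\rho(\Phi_*)^k$, which is a simple eigenvalue by the Perron--Frobenius theorem. So the characteristic polynomial of $\Phi_*^k$ is irreducible for all $k\ge1$. A nontrivial proper free factor with periodic conjugacy class would give a nonzero proper rational subspace invariant under some $\Phi_*^k$, which is impossible. Since $\Phi_*$ is also the transition matrix of $\Phi$ on the rose, $\lambda(\Phi)\le\rho(\Phi_*)$. Hence equality holds.
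\end{proof}

\section{A mechanism to detect normal generators}\label{S3}
Throughout Sections~\ref{S3} to~\ref{S6} we assume that $n\ge4$, and $N$ denotes a normal subgroup of $\Out(F)$. For two elements or two subgroups of $\Out(F)$, the symbol $\equiv$ will mean that they have the same image in $\Out(F)/N$.

Our tool is the group of twists of a splitting, studied in general in \cite{Lev1}. Let $\sigma=(A,t)$ be a nonseparating splitting. For $a\in A$, let $R_a$ and $L_a$ be the automorphisms that fix $A$ pointwise and satisfy
\[
R_a(t)=ta,\qquad L_a(t)=a^{-1}t.
\]
The maps $a\mapsto R_a$ and $a\mapsto L_a$ are homomorphisms. Their images in $\Out(F)$ will be denoted by $R(\sigma)$ and $L(\sigma)$. Each element of $R(\sigma)$ commutes with each element of $L(\sigma)$.

\begin{lemma}\label{twists}
Let $\sigma=(A,t)$ be a nonseparating splitting. Then:
\begin{enumerate}
\item The unordered pair $\{L(\sigma),R(\sigma)\}$ depends only on $\sigma$.
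\item If $\psi\in N$ and $\sigma'=\psi(\sigma)$, then the unordered pairs $\{L(\sigma),R(\sigma)\}$ and $\{L(\sigma'),R(\sigma')\}$ have the same image in $\Out(F)/N$.
\item If an automorphism $\Theta$ satisfies $\Theta(A)=A$ and $\Theta(t)=ut$ with $u\in A$, then
\[
\Theta R_a\Theta^{-1}=R_{\Theta(a)},\qquad \Theta L_a\Theta^{-1}=L_{u^{-1}\Theta(a)u}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Replacing $t$ by $utv$, with $u,v\in A$, turns $R_a$ into $R_{vav^{-1}}$ and $L_a$ into $L_{u^{-1}au}$. Replacing $t$ by $t^{-1}$ exchanges $R_a$ and $L_a$. Conjugation by an automorphism $\Theta$ sends the twists by $a$ of the pair $(A,t)$ to the twists by $\Theta(a)$ of the pair $(\Theta(A),\Theta(t))$. Together with (F2), these observations give (a) and (c). They also show that conjugation by $\psi$ sends the pair of $\sigma$ to the pair of $\psi(\sigma)$, which gives (b).
\end{proof}

Set $K(A):=\{a\in A: R_a\in N\}$. By Lemma~\ref{twists}(c) with $u=1$, this is a characteristic subgroup of $A$. The automorphism $t\mapsto t^{-1}$ conjugates $R_a$ to $L_a$, so we also have $K(A)=\{a\in A: L_a\in N\}$.

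\begin{defi}
The normal subgroup $N$ will be called \emph{thick} if $A/K(A)$ is abelian. Any two pairs $(A,t)$ differ by an automorphism of $F$, so this property does not depend on the pair.
\end{defi}

\begin{remark}\label{enough}
Let $a,b$ be distinct letters of a basis of $A$. If $K(A)$ contains one of the elements $[a,b]$, $a^2$ or $a$, then $N$ is thick. Indeed, $K(A)$ is characteristic, so in the first case it contains the commutator of any two letters. In the other two cases it contains $a^2$, $b^2$ and $(ab)^2$, and therefore $[a,b]$.
\end{remark}

\begin{lemma}\label{abelian}
If $N$ is thick, then the image of $\IA_n$ in $\Out(F)/N$ is abelian.
\end{lemma}
\begin{proof}
Write $x^z=z^{-1}xz$. By a theorem of Magnus \cite{Mag}, $\IA_n$ is generated by the automorphisms $x_i\mapsto x_i[x_j,x_k]$ and $\kappa_{ij}\colon x_i\mapsto x_i^{x_j}$, where $x_1,\dots,x_n$ is a basis and $i,j,k$ are distinct. Those of the first kind lie in $N$.

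We claim that $\kappa_{ij}\equiv\kappa_{kj}$. Set $z=x_j$. For an ordered basis $(x,y)$ of $\gen{x_i,x_k}$, let $\kappa(x,y)$ be the automorphism that sends $x$ to $x^z$ and fixes $y$ and all the letters other than $x_i,x_k$. Clearly $\kappa(x^{-1},y)=\kappa(x,y)=\kappa(x,y^{-1})$. Moreover,
\[
\kappa(xy,y)=\kappa(x,y)\circ(x\mapsto xc),\qquad
\kappa(x,yx)=\kappa(x,y)\circ(y\mapsto yc'),
\]
where $c=y^zy^{-1}$ and $c'=zxz^{-1}x^{-1}$. Both $c$ and $c'$ are commutators, so the two right-hand factors lie in $N$. Hence the class of $\kappa(x,y)$ modulo $N$ is not changed by inverting one entry or by multiplying it on the right by the other. Such moves give
\[
(x,y)\to(xy,y)\to(y^{-1}x^{-1},y)\to(y^{-1}x^{-1},x^{-1})\to(y^{-1}x^{-1},x)\to(y^{-1},x)\to(y,x).
\]
Thus $\kappa(x,y)\equiv\kappa(y,x)$, as claimed.

Now take any two generators $\kappa_{ij}$ and $\kappa_{kl}$, and choose $r\notin\{j,l\}$. By the claim they are congruent to $\kappa_{rj}$ and $\kappa_{rl}$. Let $t=x_r$ and let $A$ be generated by the other letters. Then $\kappa_{rj}=L_{x_j}R_{x_j}$ and $\kappa_{rl}=L_{x_l}R_{x_l}$. Their commutator is $L_{[x_j,x_l]}R_{[x_j,x_l]}$, which lies in $N$.
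\end{proof}

We will say that $\varphi\in\Out(F)$ is \emph{nonscalar} if there is no prime modulo which $\varphi_*$ is a scalar matrix. The following is a special case of the description of the normal subgroups of $\GL_n(\Z)$ \cite{Bre,Bass}.

\begin{theorem}\label{linear}
Let $n\ge3$. A normal subgroup of $\GL_n(\Z)$ either contains $\SL_n(\Z)$ or, for some prime $\ell$, consists of matrices that are scalar modulo $\ell$.
\end{theorem}

\begin{proposition}\label{test}
If $\varphi$ is nonscalar and its normal closure is thick, then $\varphi$ is a normal generator.
\end{proposition}
\begin{proof}
Let $N$ be the normal closure. The map $\Out(F)\to\GL_n(\Z)$ is onto, so the image of $N$ is normal. By Theorem~\ref{linear} it contains $\SL_n(\Z)$, that is, $\SOut(F)\subset N\cdot\IA_n$. By Lemma~\ref{abelian}, the image of $\SOut(F)$ in $\Out(F)/N$ is abelian. On the other hand, $\SOut(F)$ is generated by the Nielsen automorphisms $x_i\mapsto x_ix_j$ and $x_i\mapsto x_jx_i$, each of which is a commutator in $\SOut(F)$ when $n\ge3$. So the image is trivial.
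\end{proof}

\section{Strategy of the proofs of Theorems~\ref{ThA} and~\ref{ThB}}\label{S4}
Lanier and Margalit \cite{LM} recognize a normal generator of a mapping class group by finding a curve that is in simple position with respect to its image. When the stretch factor is small they obtain such a curve, following \cite{FLM}, as a shortest curve in a flat metric. We keep this principle. In a free group, however, a curve has two different analogues, a splitting and a primitive conjugacy class. We need both, one for each hypothesis of Proposition~\ref{test}.

Assume that $\lambda(\varphi)<2$. Lemma~\ref{weights}(a) gives a regular point $q$ with a single preimage $p$. In Section~\ref{S5} we show that $\varphi(\sigma_p)=\sigma_q$, and that the normal closure of $\varphi$ is thick unless these two splittings coincide. The reason is that, by Lemma~\ref{twists}(b), certain twists of $\sigma_p$ and of $\sigma_q$ have to commute in the quotient. Next, in the metric of Lemma~\ref{weights}(b), a shortest circle is sent to another circle. This makes $\varphi$ nonscalar (Section~\ref{S7}).

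If we only know that $\lambda(\varphi)<3$, we have to allow points with two preimages. For these we use the following result, whose proof is given in Section~\ref{S6}.

\begin{MainTheorem}\label{ThE}
Let $n\ge4$ and let $f\colon G\to G$ be a topological representative of $\varphi\in\Out(F_n)$. Let $q$ be a regular point whose preimage consists of one or two points, none of which separates $G$. Assume that some circle avoids $q$ and contains exactly one point of $f^{-1}(q)$. Then $\varphi$ is a normal generator.
\end{MainTheorem}

In the orientable case, the required circle will be found with the help of an eigenvector of $\varphi_*$. Note that Theorem~\ref{ThE} puts no condition on the stretch factor.

\begin{example}
Let $\Phi$ be an automorphism. Suppose that $x_1^{\pm1}$ occurs at most twice in total in the reduced words $\Phi(x_1),\dots,\Phi(x_n)$, and that it occurs in $\Phi(x_j)$ for some $j\ne1$. It cannot occur twice in the same word, because $\Phi_*$ is invertible modulo $2$. So Theorem~\ref{ThE} applies on the rose, with $q$ in the petal $x_1$ and with the petal $x_j$ as the circle. For instance,
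\[
x_1\mapsto x_2\mapsto\cdots\mapsto x_n\mapsto x_1x_2^k
\]
is a normal generator for all $k\ge1$. For $k\ge3$ the polynomial $x^n-kx-1$ is irreducible, by Perron's criterion applied to its reciprocal, and Lemma~\ref{positive} applies. Thus every rank $n\ge4$ has fully irreducible normal generators with arbitrarily large stretch factor.
\end{example}

\section{Points with one preimage}\label{S5}
We begin by translating the existence of a single preimage into the language of splittings.

\begin{lemma}\label{onepoint}
Let $f\colon G\to G$ be a topological representative of $\varphi$ and let $q$ be a regular point with $f^{-1}(q)=\{p\}$. Then $\varphi(\sigma_p)=\sigma_q$.
\end{lemma}
\begin{proof}
We have $f^*[q]=\pm[p]$, so either both points separate $G$ or neither does. If neither does, $f$ sends $\pi_1(G\setminus\{p\})$ into $\pi_1(G\setminus\{q\})$, and onto it by (F1).

Assume that both separate. Since $f$ is a local homeomorphism at $p$, it sends the two sides of $p$ into different sides of $q$. Taking $p$ and $q$ as base points, we get an isomorphism $A_1*A_2\to A_1'*A_2'$ that sends $A_i$ into $A_i'$. Composing it with the retraction onto $A_i'$ shows that the image of $A_i$ is all of $A_i'$.
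\end{proof}

\begin{proposition}\label{compatible}
Let $p$ and $q$ be regular points of a marked graph $G$ such that $\sigma_p\ne\sigma_q$. If some element of $N$ sends $\sigma_p$ to $\sigma_q$, then $N$ is thick.
\end{proposition}
\begin{proof}
The two splittings are of the same kind. No component of $G\setminus\{p,q\}$ is an open interval running from $p$ to $q$, since $\sigma_p\ne\sigma_q$. As $G$ has no vertices of valence one, the groups $B_i$ that appear below, which are the fundamental groups of these components, are nontrivial. We distinguish three cases.

\case{1}{The set $G\setminus\{p,q\}$ is connected.}
Here $F=B*\gen x*\gen y$, with $\sigma_p=(A,x)$ for $A=B*\gen y$ and $\sigma_q=(B*\gen x,y)$. Let $b$ be a letter of a basis of $B$ and let $\Theta$ be the automorphism $y\mapsto yb$. It lies in $R(\sigma_q)$, so it commutes with $L(\sigma_q)$. By Lemma~\ref{twists}(b), it commutes modulo $N$ with one of the groups $R(\sigma_p)$, $L(\sigma_p)$. Now $\Theta$ preserves $A$ and fixes $x$, so Lemma~\ref{twists}(c) gives $R_{yb}\equiv R_y$ or $L_{yb}\equiv L_y$ for the twists of $\sigma_p$. In both cases $b\in K(A)$, and $N$ is thick by Remark~\ref{enough}.

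\case{2}{Neither point separates $G$, but $G\setminus\{p,q\}$ is disconnected.}
There are two components, each adjacent to both points. Their fundamental groups $B_1$ and $B_2$ have ranks adding up to $n-1\ge3$, so we may assume that $B_1$ has rank at least two. Put the base point in the first component and join it to the second through $p$. Let $t$ be a loop that leaves the first component through $q$ and returns through $p$. Then $F=B_1*B_2*\gen t$ and
\[
\sigma_q=(B_1*B_2,t),\qquad \sigma_p=(A,t)\quad\text{with } A=B_1*tB_2t^{-1}.
\]
Let $a,b$ be distinct letters of a basis of $B_1$, and let $c$ be a letter of a basis of $tB_2t^{-1}$. Let $\Theta$ be the automorphism that fixes $B_1$ and $B_2$ pointwise and sends $t$ to $bt$. It lies in $L(\sigma_q)$, so as before it commutes modulo $N$ with $R(\sigma_p)$ or with $L(\sigma_p)$. It preserves $A$, with $\Theta(a)=a$ and $\Theta(c)=bcb^{-1}$. Lemma~\ref{twists}(c), applied to $\sigma_p$ with $u=b$, yields
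\[
R_{bcb^{-1}}\equiv R_c\qquad\text{or}\qquad L_{b^{-1}ab}\equiv L_a.
\]
So $K(A)$ contains $[b,c]$ or $[a,b]$, and $N$ is thick.

\case{3}{Both points separate $G$.}
Now $F=B_1*B_2*B_3$, with $\sigma_p=\{B_1,B_2*B_3\}$ and $\sigma_q=\{B_1*B_2,B_3\}$. Some automorphism $\Psi$ whose outer class is in $N$ sends the first pair to the second. Comparing ranks, we find that $\Psi(B_1)=B_3$ and $\Psi(B_2*B_3)=B_1*B_2$.

Choose bases of the three factors, a letter $y$ of $B_2$ and a letter $z$ of $B_3$. Let $\varepsilon$ be the automorphism $z\mapsto z^{-1}$ and let $\Theta$ be $y\mapsto yz$. The automorphism $\Psi^{-1}\varepsilon\Psi$ preserves $B_1$ and fixes $B_2*B_3$ pointwise, so it commutes with $\Theta$. Hence $\varepsilon$ commutes with $\Theta$ modulo $N$. But $\varepsilon\Theta\varepsilon^{-1}=\Theta^{-1}$. Thus $N$ contains $\Theta^2$, which is the twist $y\mapsto yz^2$, and Remark~\ref{enough} applies again.
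\end{proof}

\section{Proof of Theorem~\ref{ThE}}\label{S6}
When $q$ has two preimages, the splitting $\varphi^{-1}(\sigma_q)$ need not come from a point of $G$. The next lemma describes it. Its proof is the algebraic form of a single fold in the sense of Stallings \cite{Sta}.

\begin{lemma}\label{fold}
Suppose that $F=A*\gen t=B*\gen{x_0}*\gen{y_0}$, where $B\subset A$ and $x_0,y_0\in At^{\pm1}A$. Then there are $x\in x_0^{\pm1}B$ and $y=y_0^{\pm1}$ such that $A=B*\gen{xy^{-1}}$.
\end{lemma}
\begin{proof}
After inverting $x_0$ or $y_0$ if necessary, write $x_0=u_1tv_1$ and $y_0=u_2tv_2$ with $u_i,v_i\in A$. We claim that $v_1^{-1}v_2\in B$ or $u_1u_2^{-1}\in B$.

Suppose not. Write an element $g\notin B$ as a reduced word in $x_0^{\pm1}$, $y_0^{\pm1}$ and elements of $B$, and substitute the expressions above. Two consecutive letters $t^{\pm1}$ of opposite signs come, up to inversion, from a subword of one of the forms
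\[
x_0\beta y_0^{-1},\qquad x_0^{-1}\beta y_0,\qquad z\beta z^{-1}.
\]
Here $\beta\in B$, and in the last form $z\in\{x_0^{\pm1},y_0^{\pm1}\}$ and $\beta\ne1$. The element of $A$ lying between the two letters is, respectively, $v_1\beta v_2^{-1}$, $u_1^{-1}\beta u_2$ or a conjugate of $\beta$. None of these is trivial. So no letter $t^{\pm1}$ cancels and $g\notin A$. This gives $A=B$, which is impossible because the ranks differ. The claim is proved.

Inverting $x_0$, $y_0$ and $t$ simultaneously exchanges the two alternatives. So we may assume that $\beta:=v_1^{-1}v_2$ lies in $B$. Set $x=x_0\beta$ and $y=y_0$. Then $xy^{-1}=u_1u_2^{-1}\in A$. The free factor $B*\gen{xy^{-1}}$ has rank $n-1$ and is contained in $A$, so it equals $A$ by (F1).
\end{proof}

We have no control on the position of $\sigma_q$ relative to this splitting. To get around this, we will trade $\sigma_q$ for another splitting and arrive at the following configuration.

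\begin{proposition}\label{flip}
Let $F=B*\gen x*\gen y$, and let $\sigma_1$ and $\sigma_2$ be the nonseparating splittings given by $B*\gen{xy^{-1}}$ and $B*\gen{xy}$. If some element of $N$ sends $\sigma_1$ to $\sigma_2$, then $N$ is thick.
\end{proposition}
\begin{proof}
Set $s=xy^{-1}$ and $A=B*\gen s$. We use the pairs $\sigma_1=(A,y)$ and $\sigma_2=(B*\gen{xy},y^{-1})$. For $a\in B$ define, with respect to the decomposition $B*\gen x*\gen y$,
\[
X_a\colon x\mapsto xa,\qquad Y_a\colon y\mapsto ya,\qquad Z_a\colon y\mapsto a^{-1}y.
\]
These are three homomorphisms on $B$ whose images commute with one another. Observe that $X_aY_a\in R(\sigma_1)$ and $X_aZ_a\in R(\sigma_2)$. Since $n\ge4$, a basis of $B$ has two distinct letters $a,b$. For $c=[a,b]$ we have
\begin{equation}\label{comm}
[X_aY_a,X_bZ_b]=X_c.
\end{equation}
By Lemma~\ref{twists}(b) there are two cases.

\case{1}{$R(\sigma_2)\equiv L(\sigma_1)$.}
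The groups $R(\sigma_1)$ and $R(\sigma_2)$ commute modulo $N$. By (\ref{comm}) we get $X_c\in N$, and $N$ is thick by Remark~\ref{enough}.

\case{2}{$R(\sigma_2)\equiv R(\sigma_1)$.}
The subgroup $N\cdot R(\sigma_1)$ contains $R(\sigma_2)$. So it contains $X_cZ_c$ and, by (\ref{comm}), also $X_c$. Hence it contains $Z_c$, which therefore commutes with $L(\sigma_1)$ modulo $N$. Now $Z_c(s)=sc$, so $Z_c$ preserves $A$, and $Z_c(y)=c^{-1}y$. Lemma~\ref{twists}(c) with $u=c^{-1}$ gives
\[
L_s\equiv Z_cL_sZ_c^{-1}=L_{cs}.
\]
Thus $c\in K(A)$ and $N$ is thick.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThE}]
Let $N$ be the normal closure of $\varphi$ and let $C$ be the given circle, with some orientation. Then $[q](C)=0$ and $[q](f_*C)=\pm1$. It follows that $\varphi$ is nonscalar and that $q$ does not separate $G$. By Proposition~\ref{test}, it remains to show that $N$ is thick.

Suppose first that $f^{-1}(q)=\{p\}$. The homology class of $C$ lies in $H_1(G\setminus\{q\})$ but not in $H_1(G\setminus\{p\})$, so $\sigma_p\ne\sigma_q$. Then $N$ is thick by Lemma~\ref{onepoint} and Proposition~\ref{compatible}.

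Suppose now that $f^{-1}(q)=\{p_1,p_2\}$, with $p_2\in C$ and $p_1\notin C$. Let $e_i$ be the open edge containing $p_i$. The graph $G\setminus e_1$ is connected and contains $C$, so $G_0:=G\setminus(e_1\cup e_2)$ is connected too. Take a vertex of $C$ as base point, and a maximal tree of $G_0$ containing $C\setminus e_2$. This gives a decomposition
\[
F=B*\gen{x_0}*\gen{y_0},
\]
where $B=\pi_1(G_0)$, the loop $x_0$ corresponds to $e_1$ and the loop $y_0$ is $C$. The set $f(G_0)$ avoids $q$, while each of the loops $f(x_0)$ and $f(y_0)$ crosses $q$ exactly once. Hence $\sigma_1:=\varphi^{-1}(\sigma_q)$ is described by a pair $(A,t)$ with $B\subset A$ and $x_0,y_0\in At^{\pm1}A$. By Lemma~\ref{fold}, $A=B*\gen{xy^{-1}}$ for some $x\in x_0^{\pm1}B$ and $y=y_0^{\pm1}$.

Let $\varepsilon$ be the automorphism that fixes $B$ and $x_0$ and inverts $y_0$. It fixes $x$ and inverts $y$, so $\sigma_2:=\varepsilon(\sigma_1)$ is given by $B*\gen{xy}$. Moreover, $\varepsilon(\sigma_q)=\sigma_q$. To see this, collapse $C\setminus e_2$ to the base point. This does not change $\sigma_q$, because $q\notin C$. In the new graph $e_2$ is a loop, and $\varepsilon$ is induced by the homeomorphism that reverses this loop and fixes everything else, including $q$.

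Therefore the element $\varepsilon\varphi^{-1}\varepsilon^{-1}\varphi$ of $N$ sends $\sigma_1$ to $\sigma_2$. By Proposition~\ref{flip}, $N$ is thick.
\end{proof}

\section{Shortest circles}\label{S7}
In this section $n\ge2$, and $G$ is a marked graph with positive edge lengths. We fix an oriented circle $C$ of least length, and call this length $s$. Each nontrivial conjugacy class is represented by a unique immersed loop, which is the shortest loop in the class. Every nonconstant closed edge path without backtracking contains a circle in its image, and so has length at least $s$.

The two lemmas below are graph versions of the shortest curve argument of \cite{FLM}. We write $[\gamma]$ for the homology class of a loop $\gamma$.

\begin{lemma}\label{short2}
Let $\gamma$ be an immersed loop with $|\gamma|<2s$. Assume that $[\gamma]$ is congruent to $k[C]$ modulo a prime that does not divide $k$. Then $\gamma$ is $C$ or its reverse.
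\end{lemma}
\begin{proof}
If $\gamma$ visited a vertex twice, it would split into two closed edge paths without backtracking, and we would have $|\gamma|\ge2s$. So $\gamma$ is a circle. By the congruence it crosses every edge of $C$, and the lemma follows.
\end{proof}

\begin{lemma}\label{short3}
Let $\gamma$ be an immersed loop that represents a primitive conjugacy class and satisfies $|\gamma|<3s$. If $[\gamma]$ is congruent to $[C]$ modulo some integer $m\ge3$, then $\gamma=C$.
\end{lemma}
\begin{proof}
Let $Y$ be the image of $\gamma$. It has no vertices of valence one. By the congruence, $\gamma$ crosses every edge of $C$, and it crosses every other edge of $Y$ at least twice. So the total length $d$ of $Y\setminus C$ satisfies $s+2d\le|\gamma|<3s$, that is, $d<s$.

Let $T$ be the closure of a component of $Y\setminus C$. It is too short to contain a circle. Hence it is a tree that meets $C$ exactly in its leaves. An arc joining two leaves has length at least $s/2$, since it forms a circle with an arc of $C$ of length at most $s/2$. So there is at most one such tree. If $T$ had three leaves, the tripod spanned by them and the three arcs into which they cut $C$ would form three circles of total length at most $s+2d<3s$, which is impossible. Thus either $Y=C$ or $Y$ is the union of $C$ and one arc.

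We claim that $[\gamma]$ is an integer multiple of $[C]$. This is clear if $Y=C$. Otherwise $Y$ consists of three arcs $I_1,I_2,I_3$, all oriented from one common endpoint to the other, with $[C]=I_1-I_2$. Write $[\gamma]=a_1I_1+a_2I_2+a_3I_3$. Then $a_1+a_2+a_3=0$, and $(a_1,a_2,a_3)$ is congruent to $(1,-1,0)$ modulo $m$. In particular $a_1$ and $a_2$ are nonzero. If $a_3\ne0$, then $|a_1|+|a_2|\ge|a_3|\ge3$, and by symmetry we may assume that $|a_1|\ge2$. This gives
\[
|\gamma|\ge2|I_1|+|I_2|+3|I_3|=2\bigl(|I_1|+|I_3|\bigr)+\bigl(|I_2|+|I_3|\bigr)\ge3s,
\]
a contradiction. So $a_3=0$ and the claim holds.

Since $\gamma$ is primitive and $m\ge3$, we get $[\gamma]=[C]$. By (F1), both $\gamma$ and $C$ are primitive in $\pi_1(Y)$, a free group of rank at most two. In such a group, two primitive elements with the same homology class are conjugate, by a theorem of Nielsen \cite{Nie}. Hence $\gamma=C$.
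\end{proof}

\section{Proof of Theorems~\ref{ThA} and~\ref{ThB}}\label{S8}
We can now carry out the plan of Section~\ref{S4}.

\begin{proof}[Proof of Theorem~\ref{ThA}]
Let $f\colon G\to G$ be given by Theorem~\ref{tt}. Since $f$ is onto, Lemma~\ref{weights}(a) with $\mu=2$ gives a regular point $q$ with exactly one preimage $p$. By Lemma~\ref{onepoint} we have $\varphi(\sigma_p)=\sigma_q$, and $\sigma_p\ne\sigma_q$ because $\varphi$ preserves no splitting. By Proposition~\ref{compatible}, the normal closure of $\varphi$ is thick.

Give $G$ the lengths of Lemma~\ref{weights}(b) with $\mu=2$. Let $C$ be a shortest circle and let $\gamma$ be the immersed loop homotopic to $f(C)$. Then $|\gamma|<2|C|$. If $\varphi_*$ were scalar modulo a prime, the scalar would be nonzero, and by Lemma~\ref{short2} the loop $\gamma$ would be $C$ or its reverse. Then $\varphi$ would preserve the conjugacy class of a free factor of rank one. So $\varphi$ is nonscalar, and it is a normal generator by Proposition~\ref{test}.

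The last assertion holds because an element that preserves a splitting, or the conjugacy class of a free factor of rank one, is reducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThB}]
We start with (a). Set $\lambda=\lambda(\varphi)$, which is larger than $1$ because $\varphi$ is fully irreducible. Let $f\colon G\to G$ be a topological representative whose transition matrix $M$ is irreducible and has spectral radius $\lambda$. Since $\varphi$ is orientable, there is a nonzero cycle $z\in H_1(G;\mathbb C)$ with $f_*z=\alpha z$ and $|\alpha|=\lambda$. The number $\alpha$ is an algebraic unit, hence so is $\lambda^2=\alpha\bar\alpha$. Therefore $\lambda\ne3$, and $\lambda<3$.

View $z$ as a function on the oriented edges and set $w=|z|$. For every regular point $q$,
\begin{equation}\label{eigen}
\alpha z(q)=\sum_{p\in f^{-1}(q)}\pm z(p),
\end{equation}
where the sign records whether $f$ preserves the orientation at $p$. By (\ref{count}), $\lambda w\le Mw$. Pairing this inequality with a positive left eigenvector of $M$ shows that $\lambda w=Mw$. Since $M$ is irreducible, $w$ is positive. In particular $[p](z)\ne0$ for every regular point $p$, so no regular point separates $G$.

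Scale $z$ so that the least value of $w$ is $1$, and choose $q$ with $w(q)=1$. The values of $w$ at the preimages of $q$ add up to $\lambda<3$, so there are one or two preimages. By Theorem~\ref{ThE} it is enough to find a circle that avoids $q$ and contains exactly one of them. Assume that there is no such circle.

\case{1}{$f^{-1}(q)=\{p\}$.}
The class $[p]$ vanishes on every circle that avoids $q$, so it is a multiple of $[q]$. Evaluating on a circle through $p$ gives $[p]=\pm[q]$. Evaluating on $z$ then gives $\lambda=w(p)=w(q)=1$, a contradiction.

\case{2}{$f^{-1}(q)=\{p_1,p_2\}$.}
A circle that avoids $q$ contains both points or neither. So the restrictions of $[p_1]$ and $[p_2]$ to $H_1(G\setminus\{q\})$ have the same kernel. Since their values on circles are $0$ and $\pm1$, the restrictions agree up to sign. Thus
\[
[p_1]+\delta[p_2]=k[q]\qquad\text{for some }\delta=\pm1\text{ and }k\in\Z.
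\]
The left-hand side is congruent modulo $2$ to $f^*[q]$, which is nonzero modulo $2$. So it takes an odd value on some circle, and this value can only be $\pm1$. Hence $k=\pm1$, and evaluating on $z$ gives
\begin{equation}\label{one}
|z(p_1)+\delta z(p_2)|=1.
\end{equation}
On the other hand, $w(p_1)+w(p_2)=\lambda$, so the triangle inequality is an equality in (\ref{eigen}). Therefore $z(p_1)/z(p_2)$ is real, and the left-hand side of (\ref{one}) is either $w(p_1)+w(p_2)$ or $|w(p_1)-w(p_2)|$. The first number is at least $2$. The second is at most $\lambda-2<1$. This contradiction proves (a).

\medskip
To prove (b), consider the endomorphism
\[
\Phi(x_i)=x_ix_{i+1}^2\quad(1\le i<n),\qquad \Phi(x_n)=x_n(x_1x_2^2)^4.
\]
Its image contains $x_n=\Phi(x_n)\Phi(x_1)^{-4}$, and then $x_{n-1},\dots,x_1$ in turn. So $\Phi$ is onto, and hence an automorphism. We have $\Phi_*=I+2E$, where $E$ is the companion matrix of $x^n-4x-2$. This polynomial is irreducible by Eisenstein's criterion, and so is the characteristic polynomial of $\Phi_*$. The matrix $\Phi_*$ is irreducible with positive diagonal, hence primitive. By Lemma~\ref{positive}, $\Phi$ is fully irreducible and orientable, with stretch factor $1+2\theta_n$. Its normal closure acts trivially on $H_1(F;\Z/2)$, so it does not contain $\SOut(F)$.
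\end{proof}

\section{Proof of Corollary~\ref{CorC} and Theorem~\ref{ThD}}\label{S9}

\begin{proof}[Proof of Corollary~\ref{CorC}]
Since $\SOut(F)$ is perfect and has index two, a normal subgroup has index greater than two exactly when it does not contain $\SOut(F)$. Theorems~\ref{ThA} and~\ref{ThB} then give $2\le\nu_n\le\nu_n^+$ and $3\le\nu_n^+\le1+2\theta_n$. Finally, $1<\theta_n<2$ implies that $\theta_n^n=4\theta_n+2<10$, so $\theta_n\to1$.
\end{proof}

Let us define the examples needed for Theorem~\ref{ThD}. Let $n\ge6$. Set $y_j=x_j$ for $j\le n$, together with $y_{n+1}=x_1[x_2,x_3]$ and $y_{n+2}=x_2[x_3,x_4]$. Define
\[
\Psi_n(x_i)=x_i[y_{i+1},y_{i+2}]\qquad(1\le i\le n).
\]
The image of $\Psi_n$ contains $y_{n+1}=\Psi_n(x_1)$ and $y_{n+2}=\Psi_n(x_2)$, and then $x_n,\dots,x_1$ in turn. So $\Psi_n$ is an automorphism. Its outer class $\psi_n$ lies in $\IA_n$.

The action on homology cannot detect that $\psi_n$ is fully irreducible. We use the Johnson homomorphism instead, an idea that Malestein \cite{Mal} applied to surfaces.

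\begin{lemma}\label{johnson}
For $n\ge6$, the element $\psi_n$ is fully irreducible.
\end{lemma}
\begin{proof}
Let $H=H_1(F;\mathbb Q)$ and write $\bar x$ for the class of $x\in F$. Identify $([F,F]/[F,[F,F]])\otimes\mathbb Q$ with $\Lambda^2H$ by sending $[a,b]$ to $\bar a\wedge\bar b$. An automorphism $\Theta$ that acts trivially on $H$ defines a linear map $\tau_\Theta\colon H\to\Lambda^2H$, which sends $\bar x$ to the class of $x^{-1}\Theta(x)$. The assignment $\Theta\mapsto\tau_\Theta$ is additive, and the inner automorphism $x\mapsto gxg^{-1}$ gives the map $v\mapsto\bar g\wedge v$. For $\tau=\tau_{\Psi_n}$ we have
\[
\tau(\bar x_i)=\bar x_{i+1}\wedge\bar x_{i+2},
\]
where from now on indices are taken modulo $n$.

Suppose that $\Psi_n^r(A)=gAg^{-1}$ for a nontrivial proper free factor $A$ and some $r\ge1$. Let $V\subset H$ be the span of the image of $A$. The automorphism $x\mapsto g^{-1}\Psi_n^r(x)g$ preserves $A$ and acts trivially on its abelianization. So, for $u=\bar g/r$,
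\begin{equation}\label{invariant}
\tau(v)-u\wedge v\in\Lambda^2V\qquad\text{for all }v\in V.
\end{equation}
Let $W\subset H^*$ be the annihilator of $V$, a nonzero proper subspace. Let $e_1,\dots,e_n$ be the basis dual to $\bar x_1,\dots,\bar x_n$, and write $\xi=\sum\xi_ie_i$ for $\xi\in H^*$. If $\xi\in W$, then $\xi\wedge e_j$ vanishes on $\Lambda^2V$. Applying this form to (\ref{invariant}) we obtain
\begin{equation}\label{rule}
\xi_{j-1}e_{j-2}-\xi_{j+1}e_{j-1}-\xi(u)e_j\in W\qquad\text{for all }\xi\in W\text{ and all }j.
\end{equation}

We show first that $W$ contains a basis vector. Apply (\ref{rule}) to a nonzero $\xi\in W$ and an index $j$ with $\xi_{j-1}\ne0$. We get a nonzero $\zeta\in W$ supported on at most three consecutive indices. So, for some $k$, the support of $\zeta$ lies in $\{k-2,k-1,k\}$ and $\zeta_k\ne0$. Since $n\ge6$, we have $\zeta_{k+1}=\zeta_{k+2}=\zeta_{k+3}=0$. Now apply (\ref{rule}) to $\zeta$. If $\zeta(u)\ne0$, the index $j=k+2$ gives $e_{k+2}\in W$. If $\zeta(u)=0$, the index $j=k+1$ gives $e_{k-1}\in W$.

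Next we show that $e_i\in W$ implies $e_{i-1}\in W$. Apply (\ref{rule}) to $\xi=e_i$. If $e_i(u)=0$, take $j=i+1$. Otherwise, $j=i-2$ gives $e_{i-2}\in W$, and $j=i-1$ gives $e_{i-2}+e_i(u)e_{i-1}\in W$. In both cases $e_{i-1}\in W$.

It follows that $W=H^*$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThD}]
To prove (a), suppose that $\lambda(\varphi)<3$. Take $f\colon G\to G$ as in Theorem~\ref{tt}, with the lengths of Lemma~\ref{weights}(b) for $\mu=3$. Let $C$ be a shortest oriented circle and let $\gamma$ be the immersed loop homotopic to $f(C)$. Then $\gamma$ is primitive, $|\gamma|<3|C|$, and $[\gamma]$ is congruent to $[C]$ modulo $m$. By Lemma~\ref{short3}, $\gamma=C$. So $\varphi$ fixes a primitive conjugacy class, and in particular it is reducible.

For (b), in view of Lemma~\ref{johnson} we only have to bound $\lambda(\psi_n)$. Let $\eta_n\in(1,2)$ be the positive root of $x^n-2x^2-2x-1$, and give the letter $x_i$ length $\eta_n^i$. The words $y_{n+1}$ and $y_{n+2}$ then have lengths $\eta_n^{n+1}$ and $\eta_n^{n+2}$. Consequently $\Psi_n(x_i)$ has length at most $(1+2\eta_n+2\eta_n^2)\eta_n^i$ for every $i$, and
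\[
\lambda(\psi_n)\le1+2\eta_n+2\eta_n^2.
\]
Since $\eta_n^n<13$, we have $\eta_n\to1$, and the right-hand side tends to $5$.
\end{proof}

\begin{remark}
Theorem~\ref{ThD}(a) fails for $m=2$. The automorphism $x\mapsto y\mapsto z\mapsto zx^{-1}$ of $F_3$ is fully irreducible, and its stretch factor is the real root $1.167\ldots$ of $t^5-t-1$ \cite{AHLP}. Its characteristic polynomial on homology is $t^3-t^2+1$, which is irreducible modulo $2$. So its seventh power acts trivially on $H_1(F_3;\Z/2)$, and this power has stretch factor $2.95\ldots<3$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AKR}
Y. Algom-Kfir, K. Rafi, \emph{Mapping tori of small dilatation expanding train-track maps}, Topology Appl. \textbf{180} (2015), 44--63.

\bibitem{AHLP}
N. Andrew, P. Hillen, R. A. Lyman, C. E. Pfaff, \emph{Low complexity among principal fully irreducible elements of $\Out(F_3)$}, arXiv:2405.03681.

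\bibitem{Bass}
H. Bass, \emph{$K$-theory and stable algebra}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{22} (1964), 5--60.

\bibitem{BFH}
M. Bestvina, M. Feighn, M. Handel, \emph{The Tits alternative for $\Out(F_n)$. I. Dynamics of exponentially-growing automorphisms}, Ann. of Math. (2) \textbf{151} (2000), 517--623.

\bibitem{BH}
M. Bestvina, M. Handel, \emph{Train tracks and automorphisms of free groups}, Ann. of Math. (2) \textbf{135} (1992), 1--51.

\bibitem{Bre}
J. L. Brenner, \emph{The linear homogeneous group, III}, Ann. of Math. (2) \textbf{71} (1960), 210--223.

\bibitem{BV}
M. R. Bridson, K. Vogtmann, \emph{Homomorphisms from automorphism groups of free groups}, Bull. London Math. Soc. \textbf{35} (2003), 785--792.

\bibitem{DGO}
F. Dahmani, V. Guirardel, D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. \textbf{245} (2017), no.~1156.

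\bibitem{DGT}
S. Dowdall, R. Gupta, S. J. Taylor, \emph{Orientable maps and polynomial invariants of free-by-cyclic groups}, arXiv:2203.12134.

\bibitem{FLM}
B. Farb, C. J. Leininger, D. Margalit, \emph{The lower central series and pseudo-Anosov dilatations}, Amer. J. Math. \textbf{130} (2008), 799--827.

\bibitem{GS}
S. M. Gersten, J. R. Stallings, \emph{Irreducible outer automorphisms of a free group}, Proc. Amer. Math. Soc. \textbf{111} (1991), 309--314.

\bibitem{LM}
J. Lanier, D. Margalit, \emph{Normal generators for mapping class groups are abundant}, Comment. Math. Helv. \textbf{97} (2022), 1--59.

\bibitem{Lev1}
G. Levitt, \emph{Automorphisms of hyperbolic groups and graphs of groups}, Geom. Dedicata \textbf{114} (2005), 49--70.

\bibitem{Lev2}
G. Levitt, \emph{Counting growth types of automorphisms of free groups}, Geom. Funct. Anal. \textbf{19} (2009), 1119--1146.

\bibitem{Mag}
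W. Magnus, \emph{\"Uber $n$-dimensionale Gittertransformationen}, Acta Math. \textbf{64} (1935), 353--367.

\bibitem{Mal}
J. Malestein, \emph{Pseudo-Anosov homeomorphisms and the lower central series of a surface group}, Algebr. Geom. Topol. \textbf{7} (2007), 1921--1948.

\bibitem{hand}
\emph{Minimal normal generation of handlebody groups}, preprint, arXiv:2612.22102.

\bibitem{Nie}
J. Nielsen, \emph{Die Isomorphismen der allgemeinen, unendlichen Gruppe mit zwei Erzeugenden}, Math. Ann. \textbf{78} (1917), 385--397.

\bibitem{Pen}
R. C. Penner, \emph{Bounds on least dilatations}, Proc. Amer. Math. Soc. \textbf{113} (1991), 443--450.

\bibitem{Shen}
J. Shen, \emph{Normal closure of finite subgroups of $\mathrm{Aut}(F_n)$ and $\Out(F_n)$}, arXiv:2512.07759.

\bibitem{Sta}
J. R. Stallings, \emph{Topology of finite graphs}, Invent. Math. \textbf{71} (1983), 551--565.

\bibitem{Thu}
W. P. Thurston, \emph{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. (N.S.) \textbf{19} (1988), 417--431.

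\end{thebibliography}
\end{document}
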